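# Necessary and Sufficient Lyapunov-like Conditions of Forward Invariance and Boundedness for Networks with Unstable Invariant Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks driven by a scalar variable that can only decrease. For a single subsystem, Gorban, Tyukin, Steur and Nijmeijer gave a differential inequality whose solutions define forward invariant sets of bounded motions. We extend their condition to vector Lyapunov functions. For Lipschitz estimates with an observability property, we prove that it is also necessary. If it holds, every system obeying the estimates has such an invariant set. If it fails, no system obeying the reversed estimates has even one positive solution tending to the origin. We then compute the gain at which the transition occurs. For networks with a weighted homogeneous principal part, it is the value of a finite-dimensional problem. For one Lyapunov function, it is given by a dual variational formula that requires neither smoothness nor homogeneity. The results are illustrated with linear and nonlinear chains of arbitrary length.

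## 1 Introduction

Converse theorems are an important part of the method of Lyapunov functions. They guarantee that a property of solutions can be certified by inequalities whenever it is present. For attracting sets that are unstable in the sense of Lyapunov, the available inequalities are mostly sufficient conditions. When a search for their solution fails, it is unclear whether the candidate, the method or the system is at fault. We resolve this question for a class of systems arising in adaptive control and estimation.

### 1.1 Notation and basic notions

For vectors, $u\le v$ is understood componentwise, and $u\ll v$ means strict inequality in every component. We write $\mathbb R^m_+=\{v\ge0\}$ and $s^+=\max\{s,0\}$. The upper right Dini derivative is $D^+$.

The class $\mathcal K_0$ consists of continuous non-decreasing functions on $\mathbb R_+$ that vanish at $0$. Its strictly increasing members form $\mathcal K$, and the unbounded members of $\mathcal K$ form $\mathcal K_\infty$. An equilibrium is a *weak attractor* if it attracts a set of initial conditions of positive measure [4].

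### 1.2 Motivating examples

**Example 1.** The systems
$$\dot x=-x^k+\lambda,\qquad \dot\lambda=-\gamma|x|^3,\qquad k=1,2,3,\tag{1}$$
are studied in [1]. Invariant regions are found there for $k=1$, and for $k=2$ with $\gamma\le1/2$. For $k=3$, a separate singular change of variables is invoked to show that the origin is not an attractor. One would like a single test that gives both kinds of answer.

**Example 2.** Replace the first equation by a chain of $m$ nodes:
$$\dot x_1=-x_1+\lambda,\quad \dot x_i=-x_i+x_{i-1},\quad \dot\lambda=-\gamma|x_m|,\tag{2}$$
$$\dot x_1=-x_1^2+\lambda,\quad \dot x_i=-x_i^2+x_{i-1}^2,\quad \dot\lambda=-\gamma|x_m|^3.\tag{3}$$
Phase plane arguments no longer apply. What is the largest $\gamma$ for which an open set of positive solutions tends to the origin?

### 1.3 Class of systems

We consider
$$\dot x=f(x,\lambda,t),\qquad\dot\lambda=g(x,\lambda,t),\qquad x\in\mathbb R^n,\ \lambda\in\mathbb R.\tag{4}$$
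The functions $f,g$ are continuous. They are locally bounded and locally Lipschitz in $(x,\lambda)$, uniformly in $t$. A solution is called *trapped* if it exists for all $t\ge t_0$, is bounded, and satisfies $\lambda(t)\ge0$.

The main result of Gorban, Tyukin, Steur and Nijmeijer [1, Lemma 1] assumes a scalar function $V(x)$ such that
$$\dot V\le\alpha(V)+\beta(V)\varphi(|\lambda|),\qquad-\delta(V)-\xi(|\lambda|)\le g\le0.\tag{5}$$
Here $\alpha$ and $\beta\ge0$ are continuous, $\varphi,\delta,\xi\in\mathcal K_0$, and we have written $\delta$ as a function of $V$. Suppose that some $\psi\in\mathcal K\cap C^1((0,\infty))$ satisfies
$$\psi'(v)\big[\alpha(v)+\beta(v)\varphi(\psi(v))\big]+\delta(v)+\xi(\psi(v))\le0,\qquad0<v\le a.\tag{6}$$
Then, subject to conditions on the domain of (5), the set $\{\psi(V(x))\le\lambda\le\psi(a)\}$ is forward invariant.

### 1.4 From sufficient conditions to exact ones

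We address two questions.

1. Does (6) have a counterpart for networks that is both necessary and sufficient?
2. Can its solvability be decided without guessing $\psi$?

The closest earlier work is the sequel [2]. It raises the question of tightness and settles it for one piecewise linear planar system, essentially (2) with $m=1$. The threshold there is $1/4$, whereas the non-uniform small-gain theorem of [3] gives $1/16$. In the plane, the problem is also related to orbits of Liénard systems that approach the origin. Integral tests for these go back to Filippov and Opial [5]; see [6, 7] for extensions and [8] for necessary and sufficient conditions for $\dot x=y-F(x)$, $\dot y=-g(x)$. We do not claim the planar case of Theorem 2 as new. We know of no converse result for nonlinear networks, and of no earlier version of Theorem 5.

Several ideas are borrowed. Building a max-type function from a path, or from one decreasing trajectory, is known for stable monotone systems [9, 10]. For linear delay equations, positive solutions of an inequality, positive solutions of the equation, and real characteristic roots are classically equivalent [11]. Theorems 2 and 4 are nonlinear analogues of this fact. Theorem 5 is in the spirit of the Benguria–Depassier principle for front speeds [12], and its optimal weights come from the single-crossing argument of mechanism design [13].

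The obstacle in higher dimensions is that the loop through $\lambda$ is negative, so solutions cannot be compared at equal times. We compare them at equal values of $\lambda$, and only against orbits along which all coordinates are non-increasing. We then show that any positive convergent motion, however oscillatory, produces such an orbit.

Section 2 lists the assumptions and Section 3 contains the results. Section 4 returns to the examples, and Section 5 concludes. Auxiliary lemmas are proved in the Appendix.

## 2 Problem Formulation

The available information about (4) is a pair of functions $(F,G)$.

**Assumption 1.** The functions $F:\mathbb R^m_+\times\mathbb R_+\to\mathbb R^m$ and $G:\mathbb R^m_+\times\mathbb R_+\to\mathbb R_+$ are continuous. Each $F_i(v,\lambda)$ is non-decreasing in $\lambda$ and in $v_j$ for $j\ne i$. The function $G$ is non-decreasing in every argument.

**Assumption 2.** There are a set $X\subset\mathbb R^n$ and a continuous map $V:\mathbb R^n\to\mathbb R^m_+$ with the following properties.

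- The component $x(t)$ cannot leave $X$ while $\lambda(t)\ge0$.
- The sets $\{x\in X:V(x)\le v\}$ are bounded.
- The set $\mathcal A\times\{0\}$ is forward invariant, where $\mathcal A=\{x\in X:V(x)=0\}$.
- Along solutions with $x\in X$ and $\lambda>0$,
$$D^+V_i\le F_i(V,\lambda)\ \text{ whenever }V_i>0,\qquad-G(V,\lambda)\le g\le0.\tag{7}$$

Systems satisfying Assumption 2, with any $n$, $X$ and $V$, form the class $\mathcal S(F,G)$. They need not be monotone or autonomous. The estimates (5) correspond to $m=1$, $F=\alpha+\beta\varphi$, $G=\delta+\xi$.

The converse results involve the *extremal system*
$$\dot v=F(v,\lambda),\qquad\dot\lambda=-G(v,\lambda),\qquad v\in\mathbb R^m_+.\tag{8}$$
Outside the orthant, $F$ and $G$ are evaluated at the positive parts of their arguments.

**Assumption 3.** The functions $F,G$ are locally Lipschitz and vanish at the origin. The only trapped solution of (8) along which $G\equiv0$ is the zero solution.

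The second requirement is the observability hypothesis of LaSalle's principle. It is unaffected when $G$ is multiplied by a gain $\gamma>0$. Under Assumptions 1 and 3, $F_i\ge0$ whenever $v_i=0$. Hence (8) belongs to $\mathcal S(F,G)$, with $X=\mathbb R^m_+$ and $V_i(v)=v_i^+$.

## 3 Main Results

Section 3.1 gives the invariance condition for networks, and Section 3.2 proves its necessity. The critical gain is computed for networks in Section 3.3 and for the estimates (5) in Section 3.4.

### 3.1 Forward invariance

**Theorem 1 (Boundedness).** *Let Assumptions 1 and 2 hold. Suppose that*

**(C1)** *there are $L>0$ and $\psi_1,\dots,\psi_m\in\mathcal K_\infty\cap C^1((0,\infty))$ such that, with $\sigma_i=\psi_i^{-1}$, we have $G(\sigma(L),L)>0$ and*
$$\psi_i'(\sigma_i(\ell))\,F_i(\sigma(\ell),\ell)+G(\sigma(\ell),\ell)\le0\qquad\text{for all }i\text{ and }0<\ell\le L.\tag{9}$$

*Then the set*
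$$\Omega=\{(x,\lambda):x\in X,\ \max_i\psi_i(V_i(x))\le\lambda\le L\}$$
*is forward invariant. Every solution in $\Omega$ is trapped, and $\lambda(t)$ has a limit. If $g$ is uniformly continuous in $t$, uniformly on bounded sets, then $g\to0$ along the solution.*

Condition (C1) involves a single curve $\sigma$, whatever the size of the network. At level $\lambda$, the vector $V$ is confined to the box with corner $\sigma(\lambda)$. Inequality (9) says that the box shrinks no faster than $V$ can follow.

*Proof of Theorem 1.* Suppose that a solution leaves $\Omega$, and let $t_1$ be the supremum of the times up to which it has stayed there. If $\lambda(t_1)=0$, the state lies in the invariant set $\mathcal A\times\{0\}\subset\Omega$, which is impossible. Hence $0<\lambda\le L$ on some interval $[t_1,t_2]$ with $t_2>t_1$.

*Part 1.* Put $\bar a=\sigma(L)$. By (C1), $F(\bar a,L)\ll0$. Let $p=\max_iV_i/\bar a_i-1$. If $p$ is positive and small, and $i$ attains the maximum, then
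$$D^+V_i\le F_i\big((1+p)\bar a,L\big)<0.$$
Lemma 1 of the Appendix gives $V\le\bar a$ on $[t_1,t_2]$.

*Part 2.* Let $W=\max_i\psi_i(V_i)$, so that $W\le L$. Suppose that $W>\lambda$ and that $i$ attains the maximum. Then $V\le\sigma(W)$ and $V_i=\sigma_i(W)>0$. Therefore
$$D^+\psi_i(V_i)\le\psi_i'(V_i)F_i(\sigma(W),W)\le-G(\sigma(W),W)\le-G(V,\lambda)\le\dot\lambda .$$
Lemma 1 gives $W\le\lambda$ on $[t_1,t_2]$, contradicting the choice of $t_1$.

Since $\Omega$ is bounded, solutions in it are trapped. The monotone function $\lambda$ converges, and the last claim follows from Barbalat's lemma. $\square$

**Remark 1.** The proof uses Assumption 2 only near $\Omega$ and for $\lambda\le L$. Thus the case $m=1$ contains [1, Lemma 1], apart from the degenerate situation in which $G$ vanishes on all of $\Omega$. The set $\mathcal A$ need not be a point; it may be a periodic orbit, for instance. This removes a restriction pointed out in the conclusions of [1].

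### 3.2 Necessity and solutions escaping the origin

**Theorem 2 (Converse).** *Under Assumptions 1 and 3, condition (C1) is equivalent to each of the following.*

**(C2)** *There is a non-empty open set $U\subset(0,\infty)^{m+1}$ such that, in every system of $\mathcal S(F,G)$, all solutions with $x_0\in X$ and $(V(x_0),\lambda_0)\in U$ are trapped.*

**(C3)** *The origin is a weak attractor of (8).*

**(C4)** *There is a $C^1$ curve $(u,\lambda):[0,\infty)\to(0,\infty)^{m+1}$ that tends to the origin and satisfies*
$$\dot u\ge F(u,\lambda),\qquad\dot\lambda\le-G(u,\lambda).\tag{10}$$

*When these conditions hold, the curve $(\sigma(\ell),\ell)$ in (C1) can be chosen to be an orbit of (8).*

The inequalities (10) are opposite to (7), and $u$ is not required to be monotone. So one convergent motion, under conditions no better than the extremal ones, forces an open set of trapped motions throughout the class.

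*Proof of Theorem 2.* *Part 1: (C1) ⇒ (C2) ⇒ (C3) ⇒ (C4).* For the first implication, apply Theorem 1 and take $U=\{(v,\lambda)\gg0:\max_i\psi_i(v_i)<\lambda<L\}$. For the second, recall that (8) belongs to the class, and that its trapped solutions tend to the origin by Lemma 2.

Under (C3), some solution of (8) starts in the open orthant and tends to the origin. It is trapped because $\lambda$ is non-increasing, and $\lambda>0$ by Lemma 2. Monotonicity and the Lipschitz property give $\dot v_i\ge-Cv_i$ for some constant $C$, so $v\gg0$. This solution satisfies (C4).

*Part 2: (C4) ⇒ (C1).* Choose $T$ with $u(T)\ll u(0)$. Put
$$L=\lambda(T),\qquad \bar v_i=\min_{[0,T]}u_i>0 .$$
The $i$-th minimum is attained at some $t_i\in(0,T]$, where $\dot u_i(t_i)\le0$. We have $\bar v\le u(t_i)$, with equality in the $i$-th component, and $L\le\lambda(t_i)$. Hence
$$F_i(\bar v,L)\le F_i(u(t_i),\lambda(t_i))\le\dot u_i(t_i)\le0\qquad\text{for every }i.$$

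Let $(y,\mu)$ be the solution of (8) starting at $(\bar v,L)$. By Lemma 3, its orbit in $\{\mu>0\}$ is the graph of a non-decreasing $C^1$ function $\sigma$ on $(0,L]$, and $G>0$ on this graph. Since $\sigma(L)=\bar v\le u(T)$, Lemma 4(ii) gives
$$\sigma(\lambda(t))\le u(t)\qquad\text{for }t\ge T.$$
Thus $\sigma(0+)=0$. By Lemmas 3 and 2, $(y,\mu)$ is trapped and tends to the origin.

Each $y_i$ starts at a positive value and tends to zero, so $\dot y_i<0$ at some time. By Lemma 3 it stays negative afterwards. Therefore $\sigma'\gg0$ on some interval $(0,L']$. Let $\psi_i$ be the inverse of $\sigma_i$ on this interval, continued linearly beyond it. The identity $F+\sigma'G=0$ is then (9) with equality, with $L'$ in place of $L$. $\square$

**Corollary 1 (Escape).** *Let Assumptions 1 and 3 hold, and let (C1) fail. Suppose that a system (4) has a $C^1$ map $V$ on a region where $V\gg0$ and $\lambda>0$, and that $\dot V\ge F(V,\lambda)$ and $g\le-G(V,\lambda)$ there. Then no solution that stays in this region satisfies $(V,\lambda)\to0$.*

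Indeed, such a solution would verify (C4). There is thus no gap between the invariance test and the escape test.

The next result determines exactly how large the initial value of $\lambda$ may be.

**Theorem 3 (Admissible levels).** *Let Assumptions 1 and 3 hold, and let $L>0$. The following are equivalent.*

**(C5)** *In every system of $\mathcal S(F,G)$, all solutions starting in $\mathcal A\times\{L\}$ are trapped.*

**(C6)** *The map $F(\cdot,L)$ has a least zero $v_L\in\mathbb R^m_+$, and the solution of (8) starting at $(v_L,L)$ keeps $\lambda\ge0$.*

*In this case the orbit in (C6) is a graph $v=\sigma(\lambda)$. With $\sigma(0)=0$, the set $\{x\in X,\ 0\le\lambda\le L,\ V(x)\le\sigma(\lambda)\}$ is forward invariant for the whole class.*

The worst member of the class therefore waits until $V$ has grown as much as it can, and then decreases $\lambda$ at the full rate.

*Proof of Theorem 3.* Assume (C6). By Lemma 3 the solution is trapped and $\sigma(0+)=0$. Lemma 4(i) preserves the inequality $V\le\sigma(\lambda)$ while $\lambda>0$. If $\lambda$ reaches zero, the state is in the invariant set $\mathcal A\times\{0\}$. This proves invariance, and (C5) follows.

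Assume (C5). For every continuous $\kappa:\mathbb R\to[0,1]$, the system
$$\dot v=F(v,\lambda),\qquad\dot\lambda=-\kappa(t)G(v,\lambda)$$
belongs to the class. Start it at $(0,L)$ at time $0$.

For $\kappa\equiv0$ the equation for $v$ is cooperative, and $F(0,L)\ge0$. Such an equation preserves order, and a solution starting where the field is non-negative is non-decreasing [14, Ch. 3]. So $v(t)$ is non-decreasing and lies below every zero of $F(\cdot,L)$. It is bounded by (C5), and hence converges to the least zero $v_L$.

Now let $\kappa=0$ for $t\le k$ and $\kappa=1$ for $t\ge k+1/k$. The state at time $k+1/k$ tends to $(v_L,L)$ as $k\to\infty$. From that time on it follows (8) with $\lambda\ge0$. Continuous dependence on initial data gives (C6). $\square$

### 3.3 Critical gain of a network

We now consider the pairs $(F,\gamma G)$ with $\gamma>0$. Fix $r_1,\dots,r_m>0$ and $d\in\mathbb R$, and put $\Delta_\varepsilon v=(\varepsilon^{r_i}v_i)_i$. Suppose that, as $\varepsilon\to0$,
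$$F_i^\varepsilon(v,\lambda):=\frac{F_i(\Delta_\varepsilon v,\varepsilon\lambda)}{\varepsilon^{r_i+d}}\to F_i^0(v,\lambda),\qquad G^\varepsilon(v,\lambda):=\frac{G(\Delta_\varepsilon v,\varepsilon\lambda)}{\varepsilon^{1+d}}\to G^0(v,\lambda),\tag{11}$$
uniformly on compact sets. The pair $(F^0,G^0)$ inherits Assumption 1. Define
$$P_i(z,\gamma)=F_i^0(z,1)+\gamma\,r_iz_i\,G^0(z,1).$$

**Theorem 4 (Algebraic test).** *Let $(F,G)$ satisfy Assumptions 1 and 3, and (11).*

*(a) If $P(z,\gamma)\ll0$ for some $z\gg0$, then $(F,\gamma G)$ satisfies (C1). If $(F,G)=(F^0,G^0)$, the inequality $P(z,\gamma)\le0$ suffices.*

*(b) If $(F^0,G^0)$ satisfies Assumption 3 and $(F,\gamma G)$ satisfies (C1), then $P(z,\gamma)\le0$ for some $z\ge0$.*

*(c) Let $(F^0,G^0)$ satisfy Assumption 3, and let every point of $Z=\{z\ge0:F^0(z,1)\le0\}$ satisfy $z\gg0$. Put*
$$\gamma_0=\sup_{z\in Z}\ \min_i\frac{-F_i^0(z,1)}{r_iz_i\,G^0(z,1)},\tag{12}$$
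*with $\gamma_0=0$ if $Z$ is empty. Then (C1)–(C4) hold for $\gamma<\gamma_0$ and fail for $\gamma>\gamma_0$.*

The condition on $Z$ says that $\lambda$ excites every node. The substance of the theorem is (b): no curve does better than a power law, even one that oscillates on a logarithmic scale.

*Proof of Theorem 4.* (a) Take $\sigma_i(\ell)=z_i\ell^{r_i}$. Then
$$F_i(\sigma,\ell)+\gamma\sigma_i'G(\sigma,\ell)=\ell^{r_i+d}\big(P_i(z,\gamma)+o(1)\big),$$
and the error term is absent in the homogeneous case. This gives (9) for small $L$. Since $F(\sigma(L),L)\le0$, Lemma 3 gives $G(\sigma(L),L)>0$.

(b) By Theorem 2 we may take $\sigma$ to be the orbit of a non-increasing solution $(y,\mu)$ of the extremal system that tends to the origin. Put $\zeta_i(s)=e^{r_is}\sigma_i(e^{-s})$.

*Part 1: $\zeta$ is bounded as $s\to\infty$.* Write $|v|_r=\max_iv_i^{1/r_i}$. If $\zeta$ is unbounded, there are times $t_k\to\infty$ with $\mu(t_k)/\varepsilon_k\to0$, where $\varepsilon_k=|y(t_k)|_r\to0$. Set
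$$y^k(t)=\Delta_{1/\varepsilon_k}\,y(t_k+\varepsilon_k^{-d}t),\qquad\mu^k(t)=\varepsilon_k^{-1}\mu(t_k+\varepsilon_k^{-d}t),\qquad t\ge0.$$
These functions solve the extremal system of $(F^{\varepsilon_k},\gamma G^{\varepsilon_k})$. They satisfy $|y^k|_r\le|y^k(0)|_r=1$ and $0<\mu^k\le\mu^k(0)\to0$. Moreover,
$$\gamma\int_0^\infty G^{\varepsilon_k}(y^k,\mu^k)\,dt\le\mu^k(0)\to0.$$
By the Arzelà–Ascoli theorem, a subsequence of $y^k$ converges locally uniformly. The limit $y^\infty$ is a bounded non-zero solution of $\dot y=F^0(y,0)$ with $G^0(y^\infty,0)\equiv0$. This contradicts Assumption 3 for $(F^0,G^0)$.

*Part 2.* With $\ell=e^{-s}$, the identity $F+\gamma\sigma'G=0$ becomes
$$F_i^\ell(\zeta,1)+\gamma\,(r_i\zeta_i-\zeta_i')\,G^\ell(\zeta,1)=0.$$
Let $z_j=\liminf_{s\to\infty}\zeta_j(s)$ for all $j$, and fix $i$. There are $s_k\to\infty$ with $\zeta_i(s_k)\to z_i$ and $\zeta_i'(s_k)\to0$. To find them, use the mean value theorem if $\zeta_i$ converges, and local minima otherwise.

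Along a subsequence, $\zeta(s_k)\to\hat z$, where $\hat z\ge z$ and $\hat z_i=z_i$. Passing to the limit gives $P_i(\hat z,\gamma)=0$. By Assumption 1, $P_i(z,\gamma)\le P_i(\hat z,\gamma)=0$. The index $i$ was arbitrary.

(c) Lemma 3, applied to $(F^0,G^0)$, gives $G^0(z,1)>0$ on $Z$. If $\gamma<\gamma_0$, some $z\in Z$ satisfies $P(z,\gamma)\ll0$, and (a) applies. If (C1) holds, the vector from (b) lies in $Z$ and shows that $\gamma\le\gamma_0$. $\square$

### 3.4 Critical gain for one Lyapunov function

We return to the estimates (5), with $\delta,\xi$ replaced by $\gamma\delta,\gamma\xi$. Assumption 3 is not needed here. Fix $a,L>0$ and suppose that

**(C7)** on $(0,a]$ we have $\beta>0$ and $\delta>0$, and $\rho=-\alpha/\beta$ is non-decreasing.

Define
$$h(v,\lambda)=\frac{\beta(v)\,\big(\rho(v)-\varphi(\lambda)\big)^+}{\delta(v)+\xi(\lambda)}.$$
This function is continuous, and non-increasing in $\lambda$. Condition (6) with gain $\gamma$ is equivalent to
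$$\psi'(v)\,h(v,\psi(v))\ge\gamma,\qquad0<v\le a.\tag{13}$$
By a *solution* of (13) we mean a continuous strictly increasing $\psi:[0,a]\to[0,L]$ that satisfies it, is $C^1$ on $(0,a]$, and has $\psi(0)=0$.

A *weight* is a bounded Borel function $w\ge0$ on $(0,a]$ with positive integral. Put
$$M_w(\lambda)=\sup_{0<v\le a}w(v)h(v,\lambda),\qquad\Gamma(a,L)=\inf_w\frac{\int_0^LM_w(\lambda)\,d\lambda}{\int_0^aw(v)\,dv}.\tag{14}$$

**Theorem 5 (Duality).** *Under (C7), inequality (13) has a solution if $0<\gamma<\Gamma(a,L)$, and has none if $\gamma>\Gamma(a,L)$.*

Each trial function $\psi$ bounds the critical gain from below, and each weight bounds it from above. The theorem says that the two families of bounds meet, although (13) is not a convex condition on $\psi$ in general. If Assumption 3 also holds, the weak attractor of (8) disappears at the gain $\lim_{a\to0}\Gamma(a,L)$, by Theorem 2.

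*Proof of Theorem 5.* *Part 1.* If $\psi$ is a solution, then for every weight
$$\gamma\int_0^aw\,dv\le\int_0^aM_w(\psi(v))\,\psi'(v)\,dv\le\int_0^LM_w\,d\lambda .$$
Hence $\gamma\le\Gamma$.

*Part 2.* Let $0<\gamma<\Gamma$ and $0<v_0<a$. We claim that
$$\chi'=\gamma/h(v,\chi),\qquad\chi(v_0)=0\tag{15}$$
has a solution on $[v_0,a]$ along which $\chi<L$ and $h>0$.

First, $\rho(v_0)>0$; otherwise the indicator of $(0,v_0]$ would give $\Gamma=0$. So a local solution exists by Peano's theorem. Continue it as far as possible in the region $\{\chi<L,\ h>0\}$.

If the claim fails, this increasing solution ends at a point $(v_1,\lambda_1)$, with $v_1\le a$ and $\lambda_1>0$, where either $\lambda_1=L$ or $\rho(v_1)\le\varphi(\lambda_1)$. In both cases
$$h(v,\lambda)=0\qquad\text{for }v\le v_1\text{ and }\lambda_1<\lambda\le L.\tag{16}$$

Take $v_2\in(v_0,v_1)$ and put $\lambda_2=\chi(v_2)$. Let $w=0$ outside $[v_0,v_2]$. On that interval, define by Stieltjes integrals
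$$w(v)=\frac1{\beta(v)}\exp\left(-\int_{v_0}^v\frac{d\rho(u)}{\rho(u)-\varphi(\chi(u))}+\int_{v_0}^v\frac{d\delta(u)}{\delta(u)+\xi(\chi(u))}\right).$$

Fix $\lambda\in[0,\lambda_2]$. The points of $[v_0,v_2]$ where $h(v,\lambda)>0$ form an interval containing $\chi^{-1}(\lambda)$. Since $\rho$ and $\delta$ are continuous and non-decreasing, on this interval
$$d\log\big(w(v)h(v,\lambda)\big)=\left[\frac1{\rho-\varphi(\lambda)}-\frac1{\rho-\varphi(\chi)}\right]d\rho+\left[\frac1{\delta+\xi(\chi)}-\frac1{\delta+\xi(\lambda)}\right]d\delta .$$
Both brackets are non-negative where $\chi(v)\le\lambda$ and non-positive where $\chi(v)\ge\lambda$. So the supremum defining $M_w(\lambda)$ is attained at $v=\chi^{-1}(\lambda)$. Consequently,
$$\int_0^{\lambda_2}M_w\,d\lambda=\int_{v_0}^{v_2}w\,h(v,\chi)\,\chi'\,dv=\gamma\int_0^aw\,dv .$$

The function $M_w$ is non-increasing, and by (16) it vanishes on $(\lambda_1,L]$. Therefore
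$$\int_0^LM_w\,d\lambda\le\frac{\lambda_1}{\lambda_2}\int_0^{\lambda_2}M_w\,d\lambda,\qquad\text{so that}\qquad\Gamma\le\gamma\,\frac{\lambda_1}{\lambda_2}.$$
Letting $v_2\to v_1$ gives $\Gamma\le\gamma$, a contradiction.

*Part 3.* Let $\gamma<\gamma'<\Gamma$. For $k\ge2$, let $\chi_k$ be the solution from Part 2 with gain $\gamma'$ and $v_0=a/k$, extended by zero to the left. Put $\bar\chi=\liminf_k\chi_k\le L$. The map $\lambda\mapsto1/h(u,\lambda)\in(0,\infty]$ is continuous and non-decreasing, so Fatou's lemma yields
$$J(v):=\gamma'\int_0^v\frac{du}{h(u,\bar\chi(u))}\le\bar\chi(v).$$
Thus $J$ is continuous and strictly increasing, and $h(u,\bar\chi(u))>0$ almost everywhere.

Put $\psi_0=(\gamma/\gamma')J$. Given $v>0$, choose $u<v$ close to $v$ such that $h(u,\bar\chi(u))>0$ and $\psi_0(v)<J(u)$. Then
$$\varphi(\psi_0(v))\le\varphi(\bar\chi(u))<\rho(u)\le\rho(v),$$
so $h(v,\psi_0(v))>0$ for every $v\in(0,a]$. Finally, set
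$$\psi(v)=\gamma\int_0^v\frac{du}{h(u,\psi_0(u))}.$$
Since $\psi_0\le\bar\chi$, we have $\psi\le\psi_0\le L$. The function $\psi$ is strictly increasing and $C^1$ on $(0,a]$, and $\psi'h(v,\psi)\ge\psi'h(v,\psi_0)=\gamma$. $\square$

One family of weights already determines $\Gamma$ within a factor of two when $\varphi$ is convex.

**Corollary 2.** *Let (C7) hold. Suppose that $\xi=0$, that $\alpha<0$ on $(0,a]$, and that $\varphi\in\mathcal K$ is convex with $\varphi(L)\ge\rho(a)$. Put*
$$I(v)=\int_0^v\frac{\delta(u)}{|\alpha(u)|}\,du,\qquad N(v)=\int_0^1\varphi^{-1}(\theta\rho(v))\,d\theta,\qquad K=\sup_{0<v\le a}\frac{I(v)}{N(v)}.$$
*Then*
$$\frac1{2K}\le\Gamma(a,L)\le\frac1K,$$
*and neither constant can be improved. In particular, (13) is solvable for some $\gamma>0$ if and only if $K<\infty$.*

*Proof of Corollary 2.* Let $w=\delta/|\alpha|$ on $[\varepsilon,v]$ and $w=0$ elsewhere. Then $M_w(\lambda)\le(1-\varphi(\lambda)/\rho(v))^+$, and the integral of the right side is $N(v)$. Letting $\varepsilon\to0$ gives $\Gamma\le N(v)/I(v)$.

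If $K<\infty$, take $\psi=I/K$. By Jensen's inequality, $\psi\le N\le\varphi^{-1}(\rho/2)\le L$. Hence
$$\psi'h(v,\psi)=K^{-1}\big(1-\varphi(\psi)/\rho\big)\ge\frac1{2K}.$$

For sharpness, take $\alpha=-v$, $\beta=1$, $\varphi=\lambda^k$ and $\delta=v^{1/k}$. Then $K=k+1$. The function $\psi=(v/(k+1))^{1/k}$ shows that $K\Gamma\ge(k+1)^{-1/k}$, which tends to $1$ as $k\to\infty$. For $k=1$, Section 4.1 gives $\Gamma=1/4=1/(2K)$. $\square$

For linear $\varphi$, the lower bound is a condition of Opial's type [5].

## 4 Examples

### 4.1 Linear estimates and the chain (2)

Let $F=Av+b\lambda$ and $G=c^{\top}v$. Suppose that $A$ is Hurwitz with non-negative off-diagonal entries, that $b,c\ge0$, and that $-A^{-1}b\gg0$ and $-c^\top A^{-1}\gg0$.

If $G\equiv0$ along a trapped solution, then $\lambda$ is constant and $v\to-A^{-1}b\lambda$, so $\lambda=0$. Then $0=\int_0^\infty c^\top v\,dt=-c^\top A^{-1}v(0)$, so $v=0$. This verifies Assumption 3. Also, $Az+b\le0$ implies $z\ge-A^{-1}b\gg0$.

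Theorem 4 applies with $r_i=1$ and $d=0$. The inequality $P\le0$ reads
$$(A+sI)z+b\le0,\qquad s=\gamma c^\top z.$$
Let $-s_A$ be the Perron eigenvalue of $A$, with left eigenvector $\eta\ge0$. Since $\eta^\top b=s_A\,\eta^\top(-A^{-1}b)>0$, multiplying the inequality by $\eta^\top$ gives $s<s_A$. Hence $z\ge(-A-sI)^{-1}b$. It follows that (C1) holds if and only if
$$\gamma\,c^\top(-A-sI)^{-1}b\le s\qquad\text{for some }s\in(0,s_A).$$
For the converse direction, take $z=(-A-sI)^{-1}b$.

For the chain (2), take $V_i=|x_i|$. The condition becomes $\gamma\le s(1-s)^m$ for some $s\in(0,1)$, that is,
$$\gamma\le\frac{m^m}{(m+1)^{m+1}}\sim\frac1{em}.$$
The case $m=1$ is the value $1/4$ of [2].

For comparison, apply (6) to a weighted sum $V=\sum p_i|x_i|$ with $\dot V\le-\tau V+p_1\lambda$ and $|x_m|\le V/p_m$. The first estimate requires $p_{i+1}\le(1-\tau)p_i$. The certified gain is therefore at most $\max_\tau\tau^2(1-\tau)^{m-1}/4\sim e^{-2}m^{-2}$, which is smaller by a factor of order $m$.

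### 4.2 The nonlinear chain (3) and the systems (1)

On the orthant, (3) is its own extremal system. It is homogeneous with $r_i=d=1/2$. If $x_m\equiv0$, then successively $x_{m-1},\dots,x_1,\lambda$ vanish, so Assumption 3 holds.

With $z_0=1$ and $s=\gamma z_m^3/2$, the inequality $P\le0$ reads $z_i^2-sz_i\ge z_{i-1}^2$ for all $i$. Its least non-negative solution for given $s$ is
$$z_i(s)=\tfrac12\Big(s+\sqrt{s^2+4z_{i-1}(s)^2}\Big),\qquad z_0(s)=1.$$
By Theorems 2 and 4, the origin is a weak attractor in the orthant if and only if
$$\gamma\le\max_{s>0}\frac{2s}{z_m(s)^3}.$$
Above this value, no solution starting in the open orthant tends to the origin. The threshold is approximately $0.27$ for $m=2$. For $m=1$ it equals $1/2$, so the bound found in [1] for (1) with $k=2$ is exact on $x\ge0$.

The other two systems in (1) are decided by the same test.

- For $k=1$, take $r=1$ and $d=0$. Then $G^0=0$ and $P(2,\gamma)=-1$, so (C1) holds for every $\gamma$.
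- For $k=3$, take $r=d=1/2$. Then $F^0=\lambda$, $G^0=v^3$ and $P\ge1$, so (C1) fails for every $\gamma$.

## 5 Conclusions

We have extended the invariance condition of [1] to networks and shown that it is necessary and sufficient. One orbit of the extremal system decides which initial levels are admissible for the whole class. The critical gain is given by (12) for networks with a homogeneous principal part, and by (14) for the original scalar estimates.

The results have limitations. Necessity concerns the class defined by the estimates, so an individual system with loose estimates may behave better than predicted. Theorem 4 does not decide the case $\gamma=\gamma_0$ when higher-order terms are present. Theorem 5 is restricted to $m=1$ and monotone $\rho$, and we do not know a formula of the same generality for networks.

## References

1. A. Gorban, I. Tyukin, E. Steur, H. Nijmeijer. Lyapunov-like conditions of forward invariance and boundedness for a class of unstable systems. *SIAM J. Control Optim.* 51 (2013); arXiv:0901.3577.
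2. A. N. Gorban, I. Yu. Tyukin, H. Nijmeijer. Further results on Lyapunov-like conditions of forward invariance and boundedness for a class of unstable systems. arXiv:1412.0524.
3. I. Tyukin, E. Steur, H. Nijmeijer, C. van Leeuwen. Non-uniform small-gain theorems for systems with unstable invariant sets. *SIAM J. Control Optim.* 47 (2008); arXiv:math/0612381.
4. J. Milnor. On the concept of attractor. *Comm. Math. Phys.* 99 (1985).
5. Z. Opial. Sur un théorème de A. Filippoff. *Ann. Polon. Math.* 5 (1958).
6. A. Aghajani, A. Moradifam. The generalised Liénard equations. *Glasgow Math. J.* 51 (2009), 605–617.
7. T. Kasbi Gharahasanlou, V. Roomi, A. Jodayree Akbarfam. Existence of a homoclinic orbit in a generalized Liénard type system. *Electron. J. Qual. Theory Differ. Equ.* 2021, No. 34.
8. R. P. Agarwal, A. Aghajani, M. Mirafzal. Exact conditions for the existence of homoclinic orbits in the Liénard systems. *Mem. Differ. Equ. Math. Phys.* 75 (2018), 93–104.
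9. S. Dashkovskiy, B. Rüffer, F. Wirth. Small gain theorems for large scale systems and construction of ISS Lyapunov functions. *SIAM J. Control Optim.* 48 (2010); arXiv:0901.1842.
10. G. Dirr, H. Ito, A. Rantzer, B. Rüffer. Separable Lyapunov functions for monotone systems: constructions and limitations. *Discrete Contin. Dyn. Syst. B* 20 (2015).
11. I. Győri, G. Ladas. *Oscillation Theory of Delay Differential Equations with Applications.* Oxford, 1991.
12. R. D. Benguria, M. C. Depassier. Speed of fronts of the reaction-diffusion equation. *Phys. Rev. Lett.* 77 (1996); see also arXiv:1706.08197.
13. J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. *J. Math. Econom.* 16 (1987).
14. H. L. Smith. *Monotone Dynamical Systems.* AMS, 1995.

## 6 Appendix. Monotone orbits and comparison

**Lemma 1.** *Let $p$ be continuous on $[t_1,t_2]$ with $p(t_1)\le0$. Suppose that, for some $C\ge0$ and $\varepsilon>0$, we have $D^+p\le Cp$ whenever $0<p<\varepsilon$. Then $p\le0$ on $[t_1,t_2]$.*

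*Proof.* Otherwise there is an interval $[s_1,s_2]$ with $p(s_1)=0$ and $0<p<\varepsilon$ on $(s_1,s_2]$. The function $e^{-Ct}p$ is non-increasing there, which is impossible. $\square$

When $p$ is a maximum of finitely many continuous functions, it suffices to bound the Dini derivatives of those that attain the maximum.

From now on Assumptions 1 and 3 are in force. Changing one coordinate at a time shows that, on bounded sets and for $\lambda\le\lambda'$,
$$\begin{aligned}F_i(v,\lambda)-F_i(v',\lambda')&\le C\Big(|v_i-v_i'|+\sum_{j\ne i}(v_j-v_j')^+\Big),\\ G(v,\lambda)-G(v',\lambda')&\le C\sum_j(v_j-v_j')^+.\end{aligned}\tag{17}$$

**Lemma 2.** *Every trapped solution of (8) tends to the origin. If it is non-zero, then $\lambda(t)>0$ for all $t$.*

*Proof.* Its $\omega$-limit set consists of trapped solutions with constant $\lambda$. Along these $G\equiv0$, so the set is the origin. If $\lambda(t_1)=0$, then $\lambda\equiv0$ and $G\equiv0$ after $t_1$. The solution is therefore zero after $t_1$, and identically zero by uniqueness. $\square$

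**Lemma 3.** *Let $L>0$, $\bar v\ge0$ and $F(\bar v,L)\le0$. Let $(y,\mu)$ solve (8) with initial value $(\bar v,L)$.*

*(i) The solution exists for all $t\ge0$, and $\dot y\le0$. Once $\dot y_i$ is negative, it stays negative.*

*(ii) While $\mu>0$ we have $G(y,\mu)>0$. This part of the orbit is the graph of a $C^1$ function $\sigma:(0,L]\to\mathbb R^m_+$ with $\sigma'\ge0$ and*
$$F(\sigma(\ell),\ell)+\sigma'(\ell)\,G(\sigma(\ell),\ell)=0.$$

*(iii) The solution is trapped if and only if $\mu\ge0$ for all $t$, and also if and only if $\sigma(0+)=0$.*

*Proof.* (i) The function $q=\dot y=F(y,\mu)$ is locally Lipschitz in $t$. Since $\mu$ is non-increasing, (17) gives
$$\dot q_i\le C\Big(|q_i|+\sum_{j\ne i}q_j^+\Big)$$
almost everywhere on each compact time interval. Thus $Q=\sum_iq_i^+$ satisfies $\dot Q\le mCQ$ and $Q(0)=0$, so $q\le0$. It follows that $\dot q_i\le-Cq_i$. Hence $e^{Ct}q_i$ is non-increasing, which proves that negativity persists. Finally, $y$ and $G(y,\mu)$ are bounded, so the solution exists for all $t\ge0$.

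(ii) The function $G(y,\mu)$ is non-increasing in $t$. If it vanished while $\mu>0$, it would vanish from then on, contradicting Assumption 3. So $\dot\mu<0$ while $\mu>0$. Either $\mu$ reaches zero in finite time, or the solution is trapped and $\mu\to0$ by Lemma 2. In both cases $\mu$ takes every value in $(0,L]$, and $\sigma'=\dot y/\dot\mu$.

(iii) The first equivalence holds because $y$ is bounded. If the solution is trapped, Lemma 2 gives $\sigma(0+)=0$. If it is not, it reaches $(\sigma(0+),0)$ in finite time. By uniqueness, this point is not the origin. $\square$

**Lemma 4.** *Let $\sigma$ be as in Lemma 3. Let $\lambda:[t_1,t_2]\to(0,L]$ be $C^1$, and let $u:[t_1,t_2]\to\mathbb R^m_+$ be continuous.*

*(i) Suppose that $D^+u_i\le F_i(u,\lambda)$ whenever $u_i>0$, and that $\dot\lambda\ge-G(u,\lambda)$. If $u\le\sigma(\lambda)$ at $t_1$, then $u\le\sigma(\lambda)$ on $[t_1,t_2]$.*

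*(ii) Suppose that $u$ is $C^1$ and satisfies (10). If $u\ge\sigma(\lambda)$ at $t_1$, then $u\ge\sigma(\lambda)$ on $[t_1,t_2]$.*

*Proof.* The derivative $\sigma'$ is non-negative and bounded on the range of $\lambda$.

For (i), put $p=\max_i(u_i-\sigma_i(\lambda))$. If $p>0$ and $i$ attains the maximum, then $u_i>0$. By Lemma 3(ii) and (17),
$$\begin{aligned}D^+\big(u_i-\sigma_i(\lambda)\big)&\le F_i(u,\lambda)+\sigma_i'G(u,\lambda)\\&=\big[F_i(u,\lambda)-F_i(\sigma,\lambda)\big]+\sigma_i'\big[G(u,\lambda)-G(\sigma,\lambda)\big]\le C'p .\end{aligned}$$

For (ii), put $p=\max_i(\sigma_i(\lambda)-u_i)$. If $p>0$ and $i$ attains the maximum, then in the same way
$$\frac d{dt}\big(\sigma_i(\lambda)-u_i\big)\le\big[F_i(\sigma,\lambda)-F_i(u,\lambda)\big]+\sigma_i'\big[G(\sigma,\lambda)-G(u,\lambda)\big]\le C'p .$$
In both cases Lemma 1 gives $p\le0$. $\square$
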